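\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\oL}{\overline{\Lambda}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Higher order Brezis-Nirenberg problem on hyperbolic spaces]
{Higher order Brezis-Nirenberg problem on hyperbolic spaces:
Sign-changing solutions and the range of solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $P_ku-\lambda u=|u|^{4k/(n-2k)}u$, where $P_k$ is the GJMS
operator on the hyperbolic space $\HH^n$ and $2\le k<n/2$. For $\lambda\ne0$ we prove
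that it has a nontrivial solution in $W^{k,2}(\HH^n)$ if and only if
$0<\lambda<\prod_{j=1}^k(j-\frac12)^2$, and that it then has infinitely many. The
Dirichlet problem has a sign-changing solution for every $\lambda>0$ on each bounded
domain that is invariant under a suitable rotation of finite order and contains a
fixed point of it. On geodesic balls it has infinitely many. These results hold in
every dimension $n>2k$, and they disprove two nonexistence conjectures of Li, Lu and Yang.
\end{abstract}

\maketitle

{\small {\bf Keywords:} Higher order Brezis-Nirenberg problem, hyperbolic spaces,
GJMS operators, critical dimensions, sign-changing solutions, Pohozaev identity.}

\section{Introduction}

Brezis and Nirenberg \cite{BN} proved that the Dirichlet problem for
$$
-\Delta u=\lambda u+|u|^{\frac4{n-2}}u
$$
on a bounded domain of $\R^n$, $n\ge4$, has a positive solution for every $\lambda$
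between $0$ and the first eigenvalue $\lambda_1$. On a ball of $\R^3$, positive
solutions exist only for $\lambda_1/4<\lambda<\lambda_1$. Sun, Wei and Yang \cite{SWY}
recently showed that this gap is filled by sign-changing solutions. For the operator
$(-\Delta)^k$, the role of dimension three is played by the critical dimensions
$2k<n<4k$; see Pucci and Serrin \cite{PS}, Gazzola \cite{Ga} and Robert \cite{Ro}.

On the hyperbolic space $\HH^n$, the conformally covariant counterpart of
$(-\Delta)^k$ is the GJMS operator
$$
P_k=P_1(P_1+2)\cdots(P_1+k(k-1)),\qquad P_1=-\Delta_{\HH^n}-\frac{n(n-2)}4 .
$$
Throughout the paper
$$
2\le k<\frac n2,\qquad q=\frac{2n}{n-2k},\qquad
\oL=\prod_{j=1}^k\Big(j-\frac12\Big)^2 .
$$
The number $\oL$ is the bottom of the spectrum of $P_k$. We consider the Dirichlet
problem on a bounded domain $\Omega\subset\HH^n$,
\begin{equation}\label{bounded}
P_ku-\lambda u=|u|^{q-2}u\ \text{ in }\Omega,\qquad u\in W_0^{k,2}(\Omega),
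\end{equation}
and the equation on the whole space,
\begin{equation}\label{entire}
P_ku-\lambda u=|u|^{q-2}u\ \text{ in }\HH^n .
\end{equation}
Let $\Lambda_1(P_k,\Omega)$ be the first Dirichlet eigenvalue of $P_k$. Li, Lu and Yang
obtained the following results.

\begin{theorem}[{\cite[Theorems 1.7, 1.13 and 1.14]{LLY}}]\label{known}
\leavevmode
\begin{itemize}
\item[(a)] If $\partial\Omega$ is $C^1$, then \eqref{bounded} has a nontrivial solution
when $n\ge4k$ and $0<\lambda<\Lambda_1(P_k,\Omega)$, and when $2k<n<4k$ and
$\Lambda^*<\lambda<\Lambda_1(P_k,\Omega)$, for a certain $\Lambda^*>0$.
\item[(b)] If $\Omega$ is star-shaped and $\lambda<0$, then \eqref{bounded} has no
nontrivial solution in $C^{2k}(\overline\Omega)$.
\item[(c)] Equation \eqref{entire} has a nontrivial solution in $W^{k,2}(\HH^n)$ when
$n\ge4k$ and $0<\lambda<\oL$, and when $2k+2\le n<4k$ and
$\underline\Lambda<\lambda<\oL$, for an explicit $\underline\Lambda>0$.
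\end{itemize}
\end{theorem}

Lu and Tao \cite{LT}, and independently Chen and Chen \cite{CC}, reached the endpoint
$\lambda=\oL$ in (c) for $n\ge2k+2$, in a larger energy space. All these solutions
minimize a Sobolev quotient, and the method needs the infimum to lie below the Euclidean
Sobolev constant. On $\HH^{2k+1}$ this happens for no $\lambda\le\oL$ \cite{LY2}.

Two conjectures in \cite{LLY} say that the resulting restrictions on $\lambda$ are
necessary. The first \cite[Remark 1.12]{LLY} is that, for $k=2$ and $n=5,6,7$, problem
\eqref{bounded} on a geodesic ball has no solution for $\lambda\le\lambda^*$, where
$\lambda^*>0$ is defined through Legendre functions. The second, stated after
\cite[Theorem 1.14]{LLY}, is that \eqref{entire} has no solution for any $\lambda$ when
$n=2k+1$. We show that both fail, and we determine the range of solvability on geodesic
balls and on $\HH^n$ except for the single value $\lambda=0$.

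\medskip

Since $n\ge5$, we may write the points of the ball model as $x=(z,y)$, with
$z=(z_1,z_2)\in\mathbb C^2$ and $y\in\R^{n-4}$. For an integer $m\ge1$ and
$\omega\in\mathbb C$ with $|\omega|=1$, define the isometries
$$
\sigma_m(z_1,z_2,y)=(e^{i\pi/m}z_1,z_2,y),\qquad \tau_\omega(z,y)=(\omega z,y).
$$
Our first theorem removes both restrictions on $\lambda$ from Theorem \ref{known}(a)
for domains with a finite symmetry. No regularity of the boundary is needed.

\begin{theorem}\label{thm-bounded}
There is an integer $N_0=N_0(n,k)$ with the following property. Let
$\Omega\subset\HH^n$ be a bounded domain containing the origin, and let $\lambda>0$ be
arbitrary.
\begin{itemize}
\item[(i)] If $\Omega$ is invariant under $\sigma_{2k}$ and $\tau_{e^{2\pi i/N}}$ for some
$N\ge N_0$, then \eqref{bounded} has a sign-changing solution.
\item[(ii)] If $\Omega$ is invariant under all rotations of $z_1$ and of $z_2$, then
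\eqref{bounded} has a sequence of sign-changing solutions $u_j$ with
$\|u_j\|_q\to\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
If $N$ is prime to $4k$, the hypothesis of {\rm(i)} is invariance under the single
rotation $\sigma_{2k}\tau_{e^{2\pi i/N}}$, of order $4kN$. In both parts the origin may be
replaced by any point of $\{z=0\}$, because the isometries commuting with the rotations
act transitively on this set.
\end{remark}

Weak solutions on a geodesic ball are $C^{2k}$ up to the boundary (Section
\ref{facts}). Together with Theorem \ref{known}(b), this gives the following.

\begin{corollary}\label{cor-ball}
Let $\Omega$ be a geodesic ball and $\lambda\neq0$. Then \eqref{bounded} has a nontrivial
solution if and only if $\lambda>0$, and in that case it has infinitely many.
\end{corollary}

We turn to the whole space. For $0<\lambda\le\oL$, let $\mathcal H_\lambda$ be the
completion of $C_0^\infty(\HH^n)$ for the quadratic form of $P_k-\lambda$. It equals
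$W^{k,2}(\HH^n)$ when $\lambda<\oL$.

\begin{theorem}\label{thm-entire}
For every $0<\lambda\le\oL$, equation \eqref{entire} has a sequence of sign-changing
solutions $u_j\in\mathcal H_\lambda$ with $\|u_j\|_q\to\infty$.
\end{theorem}

In particular, infinitely many of these solutions are distinct modulo isometries. The
next theorem shows that the range cannot be enlarged. It assumes nothing about sign,
symmetry or pointwise decay.

\begin{theorem}\label{thm-non}
If $\lambda<0$ or $\lambda\ge\oL$, then the only weak solution of \eqref{entire} in
$W^{k,2}(\HH^n)$ is $u=0$.
\end{theorem}

\begin{corollary}\label{cor-entire}
Let $\lambda\ne0$. In every dimension $n>2k$, equation \eqref{entire} has a nontrivial
solution in $W^{k,2}(\HH^n)$ if and only if $0<\lambda<\oL$.
\end{corollary}

\begin{remark}
Two questions are not settled here. The first is whether Theorem
\ref{thm-bounded}{\rm(i)} holds on every bounded domain; our proof uses the symmetry in
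an essential way. The second is the case $\lambda=0$ of Corollaries \ref{cor-ball} and
\ref{cor-entire}. By conformal invariance, this is the open problem of sign-changing
solutions of the critical polyharmonic Dirichlet problem in a half space; see
\cite[Section 2]{CP}. Also, since our solutions change sign, they do not contradict the
versions of the two conjectures for positive solutions, such as the one in \cite{CC}.
\end{remark}

We now describe the proofs and their sources. Cutting off a standard bubble of width
$\eps$ costs energy $\eps^{n-2k}$, while the linear term gains $\lambda\eps^{2k}$. This
is why the dimensions $n<4k$ are critical. We replace the standard bubble by an extremal
of the Sobolev inequality among functions that are odd under $\sigma_m$ and invariant
under rotations $\tau_\omega$. Its Kelvin transform vanishes to order $2k$ at the origin,
so it decays like $|x|^{-n}$, and the gain exceeds the cost in every dimension.

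The use of rotations in the Brezis-Nirenberg problem goes back to Fortunato and Jannelli
\cite{FJ}. Sign-equivariant extremals for groups whose orbits are points or circles were
introduced by Clapp \cite{Cl}, and were extended to higher order in \cite{CS,HS}.
Sign-changing profiles with faster decay are also the building blocks in \cite{SWY}. For
$k=1$, sign-changing solutions on $\HH^n$ were constructed in \cite{GS,MM}, in the latter
by equivariant methods. To treat $\lambda\ge\Lambda_1(P_k,\Omega)$ we use test functions
with disjoint supports, as Gazzola and Ruf \cite{GR} did. On the whole space we separate
low and high frequencies, following \cite{CC}.

Theorem \ref{thm-non} comes from a Pohozaev identity, which is valid once
$e^{\rho/2}u\in L^2$, where $\rho$ is the distance from the origin. The work lies in
proving this decay. We factor $P_k-\lambda$ into second order operators, possibly with
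complex coefficients, and show that all but at most one of them produce enough decay. The
remaining factor is oscillatory. We handle it with an estimate of Kunze-Stein type and an
energy function in the manner of Kato \cite{Ka}.

Section 2 contains the preliminaries. Theorems \ref{thm-bounded}, \ref{thm-entire} and
\ref{thm-non} are proved in Sections 3, 4 and 5.

\section{Notations and preliminaries}

\subsection{The ball model and the operator $P_k$}
We identify $\HH^n$ with the unit ball carrying the metric $w^2|dx|^2$, where
$w=2/(1-|x|^2)$. The volume element is $dV=w^ndx$. We write $d$ for the distance and
$\rho(x)=d(0,x)$. Then $|x|=\tanh(\rho/2)$ and
\begin{equation}\label{distance}
\sinh\frac{d(x,x')}2=\frac{|x-x'|}{\sqrt{(1-|x|^2)(1-|x'|^2)}} .
\end{equation}
The operator $L=-\Delta_{\HH^n}-\frac{(n-1)^2}4$ is self-adjoint on $L^2(\HH^n)$, has
spectrum $[0,\infty)$, and has no eigenvalues. We have
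$$
P_k=\Phi(L),\qquad \Phi(t)=\prod_{j=1}^k\Big(t+\big(j-\tfrac12\big)^2\Big),\qquad
\Phi(0)=\oL .
$$
Put $Q_\lambda(u)=\int_{\HH^n}(uP_ku-\lambda u^2)\,dV$. The space $W^{k,2}(\HH^n)$ is the
form domain of $P_k$, with norm $Q_0^{1/2}$, and $W^{k,2}_0(\Omega)$ is the closure of
$C_0^\infty(\Omega)$ in it.

If $v=w^{(n-2k)/2}u$, then $(-\Delta)^kv=w^{(n+2k)/2}P_ku$; see \cite{LY1}. Hence
\begin{equation}\label{conformal}
Q_0(u)=\int|\nabla^kv|^2dx,\qquad \int|u|^qdV=\int|v|^qdx,\qquad
\int u^2dV=\int w^{2k}v^2dx .
\end{equation}
We denote by $D^{k,2}(\R^n)$ the completion of $C_0^\infty(\R^n)$ for
$\|\nabla^kv\|_2$. Norms of functions on $\HH^n$ are taken with respect to $dV$.

\subsection{Some known facts}\label{facts}
\leavevmode

(F1) \emph{The Poincar\'e-Sobolev inequality} \cite{LY1}. For $2<r\le q$,
$$
\|u\|_r^2\le C\,Q_{\oL}(u),\qquad u\in W^{k,2}(\HH^n).
$$
In particular, $\mathcal H_\lambda$ embeds in $L^q(\HH^n)$ for $0<\lambda\le\oL$.

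(F2) \emph{The refined Sobolev inequality} \cite{GMO}. For $v\in D^{k,2}(\R^n)$,
$$
\|v\|_q\le C\|\nabla^kv\|_2^{2/q}
\Big(\sup_{t>0}t^{\frac{n-2k}4}\|e^{t\Delta}v\|_\infty\Big)^{1-2/q}.
$$

(F3) \emph{Regularity} \cite{Lu,Maz}. If $a$ is smooth, weak $W^{k,2}_{\rm loc}$
solutions of $(-\Delta)^kv=av+|v|^{q-2}v$ are of class $C^{2k}$. For the Dirichlet problem
on a smooth bounded domain, this holds up to the boundary.

(F4) \emph{A critical point theorem} (\cite{BBF}; see \cite[Theorem 2.5]{CFS}). Let $J$
be an even $C^1$ functional on a Hilbert space, with $J(0)=0$, which satisfies the
Palais-Smale condition at the levels in $(0,c^*)$. Let $V,W$ be closed subspaces with
$\operatorname{codim}V<\dim W<\infty$. Suppose that $\inf J>0$ on some sphere of $V$
centered at $0$, and that $\sup_WJ<c^*$. Then $J$ has a nonzero critical point.

(F5) \emph{The resolvent kernel} \cite{Mat,LY1}. For $\re s>0$, the operator
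$(L+s^2)^{-1}$ has the kernel $r_s(d(x,x'))$, where
$$
r_s(\rho)=\frac{\Gamma(\frac{n-1}2+s)\,(\sinh\rho)^{2-n}}
{(2\pi)^{n/2}\,2^{s+1/2}\,\Gamma(s+\frac12)}
\int_0^\pi(\cosh\rho+\cos t)^{\frac{n-3}2}
\Big(\frac{\sin^2t}{\cosh\rho+\cos t}\Big)^sdt .
$$
The formula is usually stated for real $s$, and it extends by analyticity.

We also use a standard consequence of the Brezis-Lieb lemma \cite{BL}.

\begin{lemma}\label{lem-BL}
Let $X$ be a Hilbert space continuously embedded in $L^q$, and let
$S=\inf\{\|u\|_X^2:\|u\|_q=1\}$. If a minimizing sequence converges weakly and almost
everywhere to some $u\neq0$, then $u$ is a minimizer.
\end{lemma}

\begin{proof}
Let $t=\|u\|_q^q\in(0,1]$. Then $\|u_j-u\|_q^q\to1-t$, and
$\|u_j\|_X^2=\|u\|_X^2+\|u_j-u\|_X^2+o(1)$. Hence
$S\ge\|u\|_X^2+S(1-t)^{2/q}\ge S\big(t^{2/q}+(1-t)^{2/q}\big)$. Since $S>0$ and $q>2$, we
get $t=1$ and $\|u\|_X^2=S$.
\end{proof}

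\subsection{Symmetric functions}
For $N\in\mathbb N$ let $C_N$ be the group of $N$-th roots of unity, and let $C_\infty$
be the unit circle. A function $u$ on $\R^n$ or $\HH^n$ is called
\emph{$(m,N)$-symmetric} if
$$
u\circ\sigma_m=-u,\qquad u\circ\tau_\omega=u\quad\text{for all }\omega\in C_N .
$$
An example is $\re\big((z_1\overline z_2)^m\big)$ times a radial function. A nonzero
symmetric function changes sign. The correspondence $u\leftrightarrow v$ in
\eqref{conformal} preserves symmetry.

The maps $\sigma_m$ and $\tau_\omega$ generate the compact group
$\mathbb Z_{2m}\times C_N$. Averaging $(-1)^au\circ(\sigma_m^a\tau_\omega)$ over this group
projects onto the symmetric functions. So smooth compactly supported symmetric functions
are dense in each symmetric subspace used below. For the same reason, a critical point of
an even invariant functional on the symmetric subspace is a critical point on the whole
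space.

\begin{lemma}\label{lem-taylor}
If $v$ is $C^{2k}$ near $0\in\R^n$ and $v\circ\sigma_m=-v$ with $m\ge2k$, then
$|\nabla^jv(x)|\le C|x|^{2k-j}$ near $0$, for $0\le j\le2k$.
\end{lemma}

\begin{proof}
The Taylor polynomial of $v$ of degree $2k-1$ is also odd under $\sigma_m$. Write it in
the variables $z_1,\overline z_1,z_2,\overline z_2,y$. The map $\sigma_m$ multiplies a
monomial whose $z_1$-part is $z_1^a\overline z_1^b$ by $e^{i\pi(a-b)/m}$. This factor can
equal $-1$ only if $a+b\ge m$. So the polynomial is zero.
\end{proof}

The next lemma says that symmetric functions can be large only near the axis $\{z=0\}$.
Put $h(x)=|z|$ on $\R^n$, and $h(x)=2|z|/(1-|x|^2)$ on $\HH^n$.

\begin{lemma}\label{lem-orbit}
Given $c_0,C_0>0$, there are $M$ and $K$ with the following property. Let $g$ be an
$(m,N)$-symmetric function on $\R^n$ or $\HH^n$, with $M\le N\le\infty$. If
$$
\|g\|_q+\|\nabla g\|_\infty\le C_0\quad\text{and}\quad|g(x_0)|\ge c_0,
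$$
then $h(x_0)\le K$ and $m\le K$.
\end{lemma}

\begin{proof}
We have $|g|\ge c_0/2$ on the ball of radius $r=c_0/(2C_0)$ about each point
$\tau_\omega x_0$, $\omega\in C_N$. Choose an integer $M\ge2$ with
$M\,\mathrm{Vol}(B_r)(c_0/2)^q>C_0^q$. Then no $M$ of these balls are pairwise disjoint.

If $N\ge M$, then $C_N$ contains $M$ points at mutual distance at least $2/M$. The distance
between $\tau_\omega x_0$ and $\tau_{\omega'}x_0$ is $|\omega-\omega'|h(x_0)$ in $\R^n$.
In $\HH^n$ it is $2\operatorname{arcsinh}\big(|\omega-\omega'|h(x_0)/2\big)$, by
\eqref{distance}. This bounds $h(x_0)$.

In both spaces the distance from $x_0$ to $\sigma_mx_0$ is at most $\pi h(x_0)/m$. So
$2c_0\le|g(x_0)-g(\sigma_mx_0)|\le C_0\pi h(x_0)/m$, which bounds $m$.
\end{proof}

\section{Existence of solutions on the bounded domain: Proof of Theorem \ref{thm-bounded}}

Define the symmetric Sobolev constants
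$$
\Sigma_{m,N}=\inf\big\{\|\nabla^kv\|_2^2:\ v\in D^{k,2}(\R^n)\text{ is $(m,N)$-symmetric},\
\|v\|_q=1\big\}.
$$
Clearly $0<\Sigma_{m,N}\le\Sigma_{m,\infty}<\infty$. By \eqref{conformal} and extension by
zero,
\begin{equation}\label{sobolev}
Q_0(u)\ge\Sigma_{m,N}\|u\|_q^2\quad\text{for all $(m,N)$-symmetric }u\in W^{k,2}(\HH^n).
\end{equation}

\begin{prop}\label{prop-bubble}
We have $\Sigma_{m,\infty}\to\infty$ as $m\to\infty$. Moreover, there is $N_0=N_0(n,k)$
such that, if
\begin{equation}\label{admissible}
m=2k\text{ and }N\ge N_0,\qquad\text{or}\qquad m\ge2k\text{ and }N=\infty,
\end{equation}
then $\Sigma_{m,N}$ is attained by a function $U$ satisfying
\begin{equation}\label{fast}
|\nabla^jU(x)|\le C|x|^{-n-j}\qquad\text{for }|x|\ge1,\ 0\le j\le k .
\end{equation}
\end{prop}

\begin{proof}
Let $v$ be $(m,N)$-symmetric, with $\|v\|_q=1$ and $\|\nabla^kv\|_2^2\le A$. The dilations
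$v\mapsto t^{(n-2k)/2}v(t\,\cdot)$ preserve these properties. By (F2), after such a
dilation the function $g=e^\Delta v$ satisfies $|g(x_0)|\ge c_0(A)>0$ at some point
$x_0=(z_0,y_0)$. Also $g$ is symmetric and $\|g\|_q+\|\nabla g\|_\infty\le C_0(n,k)$.
Lemma \ref{lem-orbit} gives $M(A)$ and $K(A)$ such that
$$
N\ge M(A)\quad\Longrightarrow\quad|z_0|\le K(A)\ \text{ and }\ m\le K(A).
$$
The bound on $m$ shows that $\Sigma_{m,\infty}\to\infty$.

Put $N_0=M(\Sigma_{2k,\infty}+1)$ and assume \eqref{admissible}. Apply the above, with
$A=\Sigma_{m,\infty}+1$, to a minimizing sequence $v_j$. Translations in $y$ preserve
symmetry, so we may assume that the corresponding points $x_j$ are bounded. Along a
subsequence, $x_j\to x_\infty$, and $v_j\to U$ weakly and almost everywhere. Then
$|e^\Delta U(x_\infty)|\ge c_0$. So $U\ne0$, and $U$ is a minimizer by Lemma \ref{lem-BL}.

A multiple of $U$ solves $(-\Delta)^kv=|v|^{q-2}v$ in $\R^n$. The Kelvin transform
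$U^*(x)=|x|^{2k-n}U(x/|x|^2)$ is an isometry of $D^{k,2}(\R^n)$ and of $L^q(\R^n)$, and it
preserves symmetry. So $U^*$ is also a minimizer, and it is of class $C^{2k}$ by (F3).
Lemma \ref{lem-taylor} gives $|\nabla^jU^*(x)|\le C|x|^{2k-j}$ for $|x|\le1$.
Differentiating $U(x)=|x|^{2k-n}U^*(x/|x|^2)$ yields \eqref{fast}.
\end{proof}

Fix a radial function $\chi\in C_0^\infty(\{|x|<1\})$ with $0\le\chi\le1$ and $\chi=1$ for
$|x|\le\frac12$.

\begin{lemma}\label{lem-test}
Assume \eqref{admissible} and let $\lambda>0$. There is $c>0$ such that, for all small
$\eps>0$, some nonzero $(m,N)$-symmetric $u_\eps\in W^{k,2}(\HH^n)$ is supported in
$\{|x|<\sqrt\eps\}$ and satisfies
$$
Q_\lambda(u_\eps)\le\big(\Sigma_{m,N}-c\,\eps^{2k}\big)\|u_\eps\|_q^2 .
$$
\end{lemma}

\begin{proof}
Let
$$
v_\eps(x)=\chi(x/\sqrt\eps)\,\eps^{-\frac{n-2k}2}U(x/\eps),\qquad
u_\eps=w^{-\frac{n-2k}2}v_\eps .
$$
After rescaling, the cut-off acts where $|x|\ge\frac12\eps^{-1/2}$. So \eqref{fast} gives
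$$
\|\nabla^kv_\eps\|_2^2=\Sigma_{m,N}+O\big(\eps^{\frac{n+2k}2}\big),\qquad
\|v_\eps\|_q^q=1+O\big(\eps^{\frac{n(q-1)}2}\big).
$$
Both errors are $o(\eps^{2k})$, because $n(q-1)>n+2k>4k$. Also $U\in L^2(\R^n)$ by
\eqref{fast}, and
$$
\int w^{2k}v_\eps^2\,dx\ge\int v_\eps^2\,dx=\eps^{2k}\big(\|U\|_2^2+o(1)\big).
$$
The claim follows from \eqref{conformal}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm-bounded}.}
Let $(m,N)$ satisfy \eqref{admissible}, and let $\Omega$ be invariant under $\sigma_m$ and
under $\tau_\omega$ for $\omega\in C_N$. Let $E$ be the space of $(m,N)$-symmetric
functions in $W_0^{k,2}(\Omega)$, with the norm $\|u\|=Q_0(u)^{1/2}$. It embeds compactly
in $L^2$. Write $\Sigma=\Sigma_{m,N}$ and
$$
J(u)=\frac12Q_\lambda(u)-\frac1q\|u\|_q^q,\qquad c^*=\frac kn\,\Sigma^{\frac n{2k}} .
$$
We apply (F4) to $J$ on $E$.

\smallskip
\emph{Step 1: the Palais-Smale condition.} Suppose that $J(u_j)\to c<c^*$ and
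$J'(u_j)\to0$. Then
$$
\frac kn\|u_j\|_q^q=J(u_j)-\frac12J'(u_j)u_j\le C+o(\|u_j\|).
$$
Since $\Omega$ has finite volume, $\|u_j\|^2\le C+C\|u_j\|_q^q$. So $u_j$ is bounded.
Along a subsequence it converges weakly, in $L^2$ and almost everywhere to a critical
point $u$, and $J(u)=\frac kn\|u\|_q^q\ge0$.

By the Brezis-Lieb lemma, along a further subsequence $\|u_j-u\|^2$ and $\|u_j-u\|_q^q$
have a common limit $b$, and $c=J(u)+\frac knb$. By \eqref{sobolev},
$b\ge\Sigma b^{2/q}$. So either $b=0$ or $b\ge\Sigma^{n/2k}$, and the second case
contradicts $c<c^*$.

\smallskip
\emph{Step 2: the subspaces.} Let $Y$ be the span of the Dirichlet eigenfunctions of
$P_k$ in $E$ with eigenvalue at most $\lambda$. It is finite-dimensional, possibly zero.
Let $V$ be its orthogonal complement in $E$. On $V$ the form $Q_\lambda$ is coercive, so
$\inf J>0$ on a small sphere of $V$.

Put $\delta=\sqrt\eps$. For $f\in Y$ let $\widehat f=(1-\chi(x/2\delta))f$. This function
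vanishes for $|x|\le\delta$ and equals $f$ for $|x|\ge2\delta$. The elements of $Y$ are
smooth in $\Omega$, so Lemma \ref{lem-taylor} gives
$|\nabla^jf(x)|\le C\|f\|\,|x|^{2k-j}$ near $0$, uniformly for $f\in Y$. Since
$Q_\lambda(f)\le0$, it follows that for small $\delta$
$$
Q_\lambda(\widehat f\,)\le C\delta^{n+2k}\|f\|^2,\qquad\|\widehat f\|_q\ge c\|f\| .
$$
In particular $f\mapsto\widehat f$ is injective, and
$$
J(\widehat f\,)\le\max_{t\ge0}\big(C\delta^{n+2k}t^2-c\,t^q\big)
\le C\delta^{n+2k}=o(\eps^{2k}).
$$

Let $W=\{\widehat f+tu_\eps:f\in Y,\ t\in\R\}$, with $u_\eps$ from Lemma \ref{lem-test}.
The two summands have disjoint supports. Hence $\dim W=\operatorname{codim}V+1$, and
$$
J(\widehat f+tu_\eps)=J(\widehat f\,)+J(tu_\eps)
\le o(\eps^{2k})+\frac kn\big(\Sigma-c\,\eps^{2k}\big)^{\frac n{2k}} .
$$
So $\sup_WJ<c^*$ for small $\eps$. By (F4), problem \eqref{bounded} has a nonzero
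$(m,N)$-symmetric solution. Taking $m=2k$ proves (i).

\smallskip
\emph{Step 3: multiplicity.} In case (ii) we obtain a nonzero $(m,\infty)$-symmetric
solution $u_m$ for every $m\ge2k$. Let $f$ be an $L^2$ limit point of
$f_m=u_m/\|u_m\|$. Since $f_m\circ\sigma_m=-f_m$ and $\sigma_m$ tends to the identity, we
have $f=-f$. Thus $\|f_m\|_2\to0$. For large $m$ we conclude that
$$
\|u_m\|_q^q=Q_\lambda(u_m)\ge\tfrac12Q_0(u_m)\ge\tfrac12\Sigma_{m,\infty}\|u_m\|_q^2 .
$$
By Proposition \ref{prop-bubble}, $\|u_m\|_q\to\infty$. \qed

\section{Existence of solutions on the whole space: Proof of Theorem \ref{thm-entire}}

Fix $0<\lambda\le\oL$. For $m\ge2k$ let
$$
S_m=\inf\big\{Q_\lambda(u):\ u\in\mathcal H_\lambda\text{ is $(m,\infty)$-symmetric},\
\|u\|_q=1\big\}.
$$
By (F1) and Lemma \ref{lem-test},
\begin{equation}\label{strict}
0<S_m<\Sigma_{m,\infty}.
\end{equation}

For $R>0$ and $u\in W^{k,2}(\HH^n)$ write $u=u^\flat+u^\sharp$, where
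$u^\flat=\mathbf 1_{[0,R]}(L)u$. This splitting commutes with isometries, so it preserves
symmetry. It is orthogonal for $Q_\lambda$, and therefore $u\mapsto u^\flat$ extends to a
bounded operator on $\mathcal H_\lambda$.

\begin{lemma}\label{lem-split}
Fix $r\in(2,q)$. If $u\in W^{k,2}(\HH^n)$ is $(m,\infty)$-symmetric, then
\begin{gather}
\|u^\flat\|_r+\|u^\flat\|_q+\|u^\flat\|_\infty+\|\nabla u^\flat\|_\infty
\le C_R\,Q_\lambda(u)^{1/2},\label{low}\\
Q_\lambda(u)\ge\Big(1-\frac\lambda{\Phi(R)}\Big)Q_0(u^\sharp)
\ge\Big(1-\frac\lambda{\Phi(R)}\Big)\Sigma_{m,\infty}\|u^\sharp\|_q^2 .\label{high}
\end{gather}
The constant $C_R$ does not depend on $m$.
\end{lemma}

\begin{proof}
By the spectral theorem, $Q_{\oL}(L^ju^\flat)\le R^{2j}Q_\lambda(u)$ for every $j\ge0$. So
(F1) bounds $L^ju^\flat$ in $L^r$ and in $L^q$. Interior elliptic estimates on unit balls
then give \eqref{low}. Next, $Q_\lambda(u)\ge Q_\lambda(u^\sharp)$ and
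$Q_0(u^\sharp)\ge\Phi(R)\|u^\sharp\|_2^2$. With \eqref{sobolev}, this gives \eqref{high}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm-entire}.}

\emph{Step 1: $S_m$ is attained.} Take a minimizing sequence $u_j\in W^{k,2}(\HH^n)$. By
\eqref{strict} we can fix $R$ with $(1-\lambda/\Phi(R))\Sigma_{m,\infty}>S_m$. Then
\eqref{high} gives $\limsup\|u_j^\sharp\|_q<1$, and so $\liminf\|u_j^\flat\|_q>0$. We have
\begin{equation}\label{interp}
\|u_j^\flat\|_q^q\le\|u_j^\flat\|_\infty^{q-r}\|u_j^\flat\|_r^r .
\end{equation}
By \eqref{low}, there are points $x_j$ with $|u_j^\flat(x_j)|\ge c_0>0$ for large $j$.
Lemma \ref{lem-orbit} shows that $h(x_j)\le K$.

In the hyperboloid model, a point $x=(z,y)$ has the coordinates $(\cosh\rho,wz,wy)$. The
Lorentz transformations of the variables $(\cosh\rho,wy)$ commute with $\sigma_m$ and
$\tau_\omega$, and they preserve $h=|wz|$. One of them moves $x_j$ to a point with $y=0$,
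where $\sinh\rho=h$. Composing $u_j$ with its inverse, we may assume that the sequence
$x_j$ is bounded.

The functions $u_j^\flat$ are bounded in $C^1$, and the functions $u_j^\sharp$ are bounded
in $W^{k,2}$. Along a subsequence, $u_j$ therefore converges weakly in
$\mathcal H_\lambda$ and almost everywhere to some $u$, and $u_j^\flat$ converges locally
uniformly to a nonzero function. If $u$ were zero, then $u_j^\flat$ would tend weakly to
zero in $\mathcal H_\lambda$, and hence in $L^q$. So $u\ne0$, and $u$ is a minimizer by
Lemma \ref{lem-BL}. The function $S_m^{1/(q-2)}u$ is a sign-changing solution of
\eqref{entire}, with $L^q$ norm $S_m^{1/(q-2)}$.

\smallskip
\emph{Step 2: $S_m\to\infty$.} Otherwise, for infinitely many $m$ there are
$(m,\infty)$-symmetric $u_m\in W^{k,2}(\HH^n)$ with $\|u_m\|_q=1$ and
$Q_\lambda(u_m)\le C$. Take $R=1$, so that $\Phi(R)>\lambda$. Since
$\Sigma_{m,\infty}\to\infty$, \eqref{high} gives $\|u_m^\sharp\|_q\to0$. By \eqref{low} and
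\eqref{interp}, $\|u_m^\flat\|_\infty$ is bounded away from zero for large $m$. Lemma
\ref{lem-orbit} now bounds $m$, which is a contradiction. \qed

\section{Nonexistence of solutions on the whole space: Proof of Theorem \ref{thm-non}}

In this section $\lambda<0$ or $\lambda\ge\oL$, and $u\in W^{k,2}(\HH^n)$ is a weak
solution of \eqref{entire}. By (F3), $u\in C^{2k}$. We put $V=|u|^{q-2}$.

\subsection{Factorization of $P_k-\lambda$}
Write $\Phi(t)-\lambda=\prod_{j=1}^k(t+s_j^2)$ with $\re s_j\ge0$.

\begin{lemma}\label{lem-roots}
If $\lambda<0$, then $\re s_j>\frac12$ for all $j$. If $\lambda\ge\oL$, then after
relabeling $s_1^2=-\nu^2$ with $\nu\ge0$, and $\re s_j>\frac12$ for all $j\ge2$.
\end{lemma}

\begin{proof}
Each $s_j$ solves $F(s)=\lambda$, where
$$
F(s)=\prod_{l=1}^k\big(l-\tfrac12-s\big)\big(l-\tfrac12+s\big).
$$
Consider $s=a+ib$ with $0\le a\le\frac12$. Since $\lambda$ is real, we may assume that
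$b\ge0$.

If $a=0$, then $F(s)=\Phi(b^2)$. On $[0,\infty)$ we have $\Phi'>0$ and $\Phi\ge\oL$. So
$\Phi-\lambda$ has no root there if $\lambda<0$, and it has exactly one, which is simple,
if $\lambda\ge\oL$.

If $a>0$ and $b=0$, then $0\le F(s)<\oL$, so $F(s)\ne\lambda$.

Finally let $a>0$ and $b>0$. The function $\vartheta(t)=\arg(t+ib)$ decreases strictly
from $\pi/2$ to $0$ on $[0,\infty)$, and
$$
-\arg F(s)=\sum_{l=1}^k\Big(\vartheta\big(l-\tfrac12-a\big)
-\vartheta\big(l-\tfrac12+a\big)\Big).
$$
The intervals $(l-\frac12-a,l-\frac12+a)$ are disjoint subsets of $(0,\infty)$. So the sum
lies in $(0,\pi/2)$, and $F(s)$ is not real.
\end{proof}

Let $B$ be the product of the factors $L+s_j^2$ with $\re s_j>\frac12$. Let
$b_*>\frac12$ be the least of these real parts. Then
\begin{equation}\label{factor}
P_k-\lambda=B\quad\text{if }\lambda<0,\qquad
P_k-\lambda=B(L-\nu^2)\quad\text{if }\lambda\ge\oL .
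\end{equation}

\subsection{Estimates for the kernels}
For $b\in\R$ put
$$
\kappa_b(\rho)=\begin{cases}\rho^{2-n},&\rho\le1,\\
e^{-(\frac{n-1}2+b)\rho},&\rho>1,\end{cases}
\qquad(\kappa_b*f)(x)=\int_{\HH^n}\kappa_b(d(x,x'))f(x')\,dV_{x'} .
$$
In (F5) we have $\sin^2t/(\cosh\rho+\cos t)\le4/(\cosh\rho+1)$. Hence
\begin{equation}\label{kernel}
|r_s|\le C\kappa_{\re s}\quad\text{uniformly for $s$ in bounded subsets of }\{\re s>0\}.
\end{equation}
Restricting the integral in (F5) to $[\pi/4,\pi/2]$ shows that
$r_\eta\ge c_\eta\kappa_\eta$ for real $\eta>0$.

\begin{lemma}\label{lem-KS}
Let $1<p\le2$ and $\theta=(n-1)(\frac1p-\frac12)$. Convolution with $\kappa_b$ is bounded
on $L^p$ if $b>\theta$. It is bounded from $L^p$ to $L^{p'}$ if $b>-\theta$ and
$p'<\frac{2n}{n-2}$.
\end{lemma}

\begin{proof}
The part of the kernel with $\rho\le1$ lies in $L^1$, and it lies in $L^{p'/2}$ when
$p'<\frac{2n}{n-2}$. Young's inequality applies to it.

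For $j\ge1$ let $A_j$ be convolution with $\mathbf 1_{\{\rho\le j\}}$. For every $\eta>0$
we have $\mathbf 1_{\{\rho\le j\}}\le C_\eta e^{(\frac{n-1}2+\eta)j}r_\eta$, and
$(L+\eta^2)^{-1}$ is bounded on $L^2$. Therefore
$$
\|A_j\|_{2\to2}\le C_\eta e^{(\frac{n-1}2+\eta)j},\qquad
\|A_j\|_{1\to1}\le Ce^{(n-1)j},\qquad\|A_j\|_{1\to\infty}\le1 .
$$
By interpolation,
$$
\|A_j\|_{p\to p}\le C_\eta e^{(\frac{n-1}2+\theta+\eta)j},\qquad
\|A_j\|_{p\to p'}\le C_\eta e^{(\frac{n-1}2-\theta+\eta)j}.
$$
For $\rho>1$ we have
$\kappa_b\le C\sum_je^{-(\frac{n-1}2+b)j}\mathbf 1_{\{\rho\le j\}}$. Take $\eta$ small and
sum over $j$.
\end{proof}

For $a\ge0$ and $0<T\le\infty$ let $e_{a,T}=e^{a\min(\rho,T)}$. Since
$e_{a,T}(x)\le e^{a\,d(x,x')}e_{a,T}(x')$, we have
\begin{equation}\label{weight}
e_{a,T}\,(\kappa_b*|f|)\le C\,\kappa_{b-a}*(e_{a,T}|f|).
\end{equation}
Apply \eqref{kernel}, \eqref{weight} and Lemma \ref{lem-KS} to each factor of $B^{-1}$.
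For $f\in L^2$ this gives
\begin{equation}\label{Binv}
\|e_{a,T}B^{-1}f\|_p\le C\|e_{a,T}f\|_p\qquad\text{if }a+\theta<b_*,
\end{equation}
with $C$ independent of $T$.

\subsection{Decay of solutions}

\begin{lemma}\label{lem-zero}
We have $u(x)\to0$ as $\rho(x)\to\infty$.
\end{lemma}

\begin{proof}
Suppose that $|u(x_j)|\ge c_0>0$ and $\rho(x_j)\to\infty$. Put $\gamma=\frac{n-2k}2$. Let
$x_j'$ maximize $(1-d(x,x_j))^\gamma|u(x)|$ on the closed unit ball about $x_j$. Set
$$
M_j=|u(x_j')|,\qquad t_j=\tfrac12(c_0/M_j)^{1/\gamma}.
$$
Then $t_j\le\frac12(1-d(x_j',x_j))$. So on the ball of radius $t_j$ about $x_j'$ we have
$|u|\le2^\gamma M_j$. As $q-2=2k/\gamma$, the equation gives
$|P_ku|\le CM_jt_j^{-2k}$ there. Interior estimates yield $|\nabla u|\le CM_j/t_j$ on the
ball of half this radius. Hence the integral of $|u|^q$ over the unit ball about $x_j$ is
at least $cM_j^qt_j^n$. This is a positive constant, because $q=n/\gamma$. We have
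contradicted $u\in L^q$.
\end{proof}

Thus $V$ is bounded and tends to zero at infinity. In particular $P_ku=(\lambda+V)u\in L^2$,
so $u$ is in the domain of $P_k$. Interior estimates on unit balls show that $\nabla u$ is
bounded, and that for $a\ge0$
\begin{equation}\label{elliptic}
e^{a\rho}u\in L^2\quad\Longrightarrow\quad e^{a\rho}|\nabla^ju|\in L^2
\quad\text{for }0\le j\le2k .
\end{equation}

The next lemma deals with the oscillatory factor.

\begin{lemma}\label{lem-Kato}
Let $f\in C^2(\HH^n)$ be real, and let $(L-\nu^2)f=g$ with $\nu\ge0$. Let $a\ge0$,
$\delta>0$ and $b=a+\delta/2\le1$. If $e^{a\rho}(|f|+|\nabla f|)\in L^2$ and
$e^{(a+\delta)\rho}g\in L^2$, then $e^{b\rho}f\in L^2$.
\end{lemma}

\begin{proof}
Expand $(\sinh\rho)^{\frac{n-1}2}f$ and $(\sinh\rho)^{\frac{n-1}2}g$ in a real orthonormal
basis of spherical harmonics. The coefficients $f_l(\rho)$ and $g_l(\rho)$ satisfy
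$$
-f_l''+\frac{\mu_l}{\sinh^2\rho}f_l-\nu^2f_l=g_l,\qquad\mu_l\ge\frac{(n-1)(n-3)}4>0 .
$$
By hypothesis, the sums $\sum_l\int_0^\infty e^{2a\rho}(f_l')^2d\rho$ and
$\sum_l\int_0^\infty e^{2(a+\delta)\rho}g_l^2\,d\rho$ are finite. Put
$$
E_l=(f_l')^2+\nu^2f_l^2-\frac{\mu_l}{\sinh^2\rho}f_l^2,\qquad
\psi(\rho)=\big(\sinh\min(\rho,T)\big)^{2b},
$$
where $1<T<\infty$. The equation gives
$$
(\psi E_l)'=\psi'\big((f_l')^2+\nu^2f_l^2\big)
+(2\psi\coth\rho-\psi')\frac{\mu_l}{\sinh^2\rho}f_l^2-2\psi g_lf_l' .
$$
Since $b\le1$, we have $0\le\psi'\le2\psi\coth\rho$. The function $\psi E_l$ tends to zero
as $\rho\to0$. It also tends to zero along a sequence $\rho\to\infty$, because $\psi$ is
bounded and $E_l\in L^1(1,\infty)$. Integrating, and using $\psi\le e^{(2a+\delta)\rho}$,
we get
$$
\int_0^T\psi'(f_l')^2d\rho\le2\int_0^\infty e^{(a+\delta)\rho}|g_l|\;e^{a\rho}|f_l'|\,d\rho .
$$
Sum over $l$ and let $T\to\infty$. This shows that
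$\sum_l\int_1^\infty e^{2b\rho}(f_l')^2d\rho<\infty$.

Finally $f_l\in W^{1,2}(1,\infty)$, so $f_l(\rho)=-\int_\rho^\infty f_l'$. Young's
inequality gives
$\|e^{b\rho}f_l\|_{L^2(1,\infty)}\le b^{-1}\|e^{b\rho}f_l'\|_{L^2(1,\infty)}$. Summing the
squares completes the proof.
\end{proof}

\begin{prop}\label{prop-decay}
We have $e^{\rho/2}|\nabla^ju|\in L^2$ for $0\le j\le2k$.
\end{prop}

\begin{proof}
By \eqref{elliptic}, it suffices to treat $j=0$.

\smallskip
\emph{The case $\lambda<0$.} Here $u=B^{-1}(Vu)$. Use \eqref{Binv} with $p=2$,
$a=\frac12$ and $T<\infty$. For every $R>0$,
$$
\|e_{1/2,T}u\|_2\le C\Big(\sup_{\rho>R}V\Big)\|e_{1/2,T}u\|_2+C_R .
$$
Choose $R$ so large that the first term can be absorbed, and let $T\to\infty$.

\smallskip
\emph{The case $\lambda\ge\oL$.} By \eqref{factor},
$$
(L-\nu^2)u=g,\qquad g=B^{-1}(Vu)\in L^2 .
$$
We first show that $V$ decays exponentially. Since $L$ has no eigenvalues, the spectral
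theorem gives
$$
(L-\nu^2-i\eps)^{-1}g=u+i\eps(L-\nu^2-i\eps)^{-1}u\longrightarrow u
\quad\text{in $L^2$ as }\eps\downarrow0 .
$$
With \eqref{kernel}, this implies that $|u|\le C\kappa_0*|g|$ almost everywhere.

Choose $p<2$ so close to $2$ that $\theta<\frac14$ and $p'<\frac{2n}{n-2}$, and that the
exponent $r$ defined by $\frac1r=\frac1p-\frac1{p'}$ satisfies $r(q-2)\ge2$. As
$u\in L^2\cap L^\infty$, we have $u\in L^{p'}$ and $V\in L^r$. Put $a_0=\theta/2$. Then
$-a_0>-\theta$ and $a_0+\theta<b_*$. For $T<\infty$, we apply \eqref{weight}, Lemma
\ref{lem-KS}, \eqref{Binv} and H\"older's inequality in turn:
\begin{align*}
\|e_{a_0,T}u\|_{p'}&\le C\|e_{a_0,T}g\|_p\le C\|e_{a_0,T}Vu\|_p\\
&\le C\|V\|_{L^r(\{\rho>R\})}\|e_{a_0,T}u\|_{p'}+C_R .
\end{align*}
Taking $R$ large and letting $T\to\infty$, we obtain $e^{a_0\rho}u\in L^{p'}$. Since $u$
and $\nabla u$ are bounded,
$$
|u(x)|^{p'+n}\le C\int_{d(x,x')<1}|u(x')|^{p'}dV_{x'}\le Ce^{-a_0p'\rho(x)} .
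$$
Hence $V\le Ce^{-\delta\rho}$ for some $\delta>0$. We may assume that
$\delta<\min(\frac12,b_*-\frac12)$.

Now suppose that $e^{a\rho}u\in L^2$ for some $a\in[0,\frac12]$. Then
$e^{a\rho}|\nabla u|\in L^2$ by \eqref{elliptic}. Also $e^{(a+\delta)\rho}Vu\in L^2$ and
$a+\delta<b_*$, so \eqref{Binv} with $p=2$ gives $e^{(a+\delta)\rho}g\in L^2$. By Lemma
\ref{lem-Kato}, $e^{(a+\delta/2)\rho}u\in L^2$. Starting from $a=0$, we pass $a=\frac12$
after finitely many steps.
\end{proof}

\subsection{The Pohozaev identity}
\leavevmode

\noindent\textbf{Proof of Theorem \ref{thm-non}.}
Define
$$
Df=\sinh\rho\;\partial_\rho f+\frac{n-2k}2\cosh\rho\;f .
$$
If $v=w^{(n-2k)/2}f$, then $w^{(n-2k)/2}Df=x\cdot\nabla v+\frac{n-2k}2v$. So $D$ generates
the Euclidean dilations that preserve $\|\nabla^kv\|_2$. For $f\in C_0^{2k}(\HH^n)$,
conformal covariance therefore gives
$$
\int P_kf\;Df\,dV=0 .
$$
The vector field $\sinh\rho\,\partial_\rho$ has divergence $n\cosh\rho$. Integration by
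parts gives
$$
\int|f|^{q-2}f\;Df\,dV=0,\qquad\int f\;Df\,dV=-k\int\cosh\rho\;f^2dV .
$$

Apply these three identities to $f=\zeta(\rho-T)u$, where $\zeta$ is smooth, $\zeta=1$ on
$(-\infty,0]$ and $\zeta=0$ on $[1,\infty)$. The covariant derivatives of
$\zeta(\rho-T)$ are bounded uniformly for $T\ge1$. Since $u$ is bounded, all the
integrands are dominated by $Ce^\rho\sum_{j\le2k}|\nabla^ju|^2$. This function is
integrable by Proposition \ref{prop-decay}. Letting $T\to\infty$, we obtain the three
identities for $f=u$. Consequently
$$
0=\int\big(P_ku-\lambda u-|u|^{q-2}u\big)Du\,dV=k\lambda\int\cosh\rho\;u^2dV .
$$
Since $\lambda\ne0$, we conclude that $u=0$. \qed

\end{document}
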